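\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\cc}{\mathfrak c}
\newcommand{\rr}{\mathfrak r}
\newcommand{\jj}{\mathfrak j}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Span}{Span}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{Euler}{Euler--Arnold Lemma \cite{Arn}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Completeness on products of Lie groups]{Geodesic completeness of left-invariant metrics on products of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Lie groups on which every left-invariant pseudo-Riemannian metric is geodesically complete. We prove that this property is not preserved by direct products and cannot be tested on Lorentzian metrics. Let $J=\R\ltimes\C^2$, where $\R$ acts by a Jordan block with eigenvalue $i$, and let $N$ be two-step nilpotent. All left-invariant Lorentzian metrics on $J\times N$ are complete, whereas the metrics of all signatures are complete if and only if the coadjoint orbits of $N$ have dimension at most two. For the five-dimensional Heisenberg group $H_5$, we construct a metric of signature $(8,2)$ on $J\times H_5$ with a null geodesic that escapes in finite time through infinitely many oscillations. We deduce that a connected Lie group $G$ has linear adjoint growth if and only if all left-invariant metrics on $G\times H_5$, or equivalently on $G\times G$, are complete, and we determine the Lie algebras of these groups. This answers three questions of Elshafei, Ferreira, S\'anchez and Zeghib.
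\end{abstract}

\maketitle

\section{Introduction}

A left-invariant Riemannian metric on a Lie group is geodesically complete, but an indefinite one need not be. We say that a connected Lie group $G$, or its Lie algebra $\g$, has \emph{property} (C) if all left-invariant pseudo-Riemannian metrics on $G$, of all signatures, are geodesically complete.

We describe a left-invariant metric by its inverse, a symmetric isomorphism $A:\g^*\to\g$, or by the nondegenerate quadratic form $H(\xi)=\frac12\xi(A\xi)$. The coadjoint action is written $X\cdot\xi=-\xi\circ\ad X$, and $\perp$ denotes the annihilator. Completeness is decided by the following classical criterion, stated up to a reversal of time.

\begin{Euler}
The metric defined by $A$ is geodesically complete if and only if every solution of
\begin{equation}\label{eq:euler}
\dot\xi=(A\xi)\cdot\xi,\qquad \xi\in\g^*,
\end{equation}
exists for all time. The function $H$ is constant along solutions.
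\end{Euler}

If $\xi(t)$ is a solution, so is $-\xi(-t)$. It is therefore enough to consider positive times.

Marsden \cite{Mar} proved (C) for compact groups, Guediri \cite{Gue} for two-step nilpotent groups, and Bromberg and Medina \cite{BM} for the group of motions of the Euclidean plane. Incomplete metrics are known on a three-step nilpotent group \cite{Gue}, on every noncompact semisimple group \cite{EFR}, and on every non-unimodular group of dimension three \cite{CF}.

Elshafei, Ferreira, S\'anchez and Zeghib \cite{EFSZ} gave a common explanation of the positive results. A group has \emph{linear growth} if $\|\Ad_g\|\le a+b\,d(1,g)$ for a left-invariant Riemannian distance $d$. They proved that linear growth implies (C) and is preserved by direct products. They also proved that it holds for compact groups, for two-step nilpotent groups, for semidirect products $K\ltimes\R^n$ in which $K$ is the product of a compact and an abelian group and has relatively compact image, and for subgroups of products of these. Their introduction leaves three general questions open.
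\begin{enumerate}
\item[(a)] To what extent is this list of groups of linear growth complete?
\item[(b)] Can a group without linear growth satisfy a \emph{primary bound}, that is, $\|\Ad_g\|\le\varphi(d(1,g))$ with $\int^\infty dr/\varphi(r)=\infty$?
\item[(c)] Is there a group with (C) that satisfies no primary bound?
\end{enumerate}
We take bounding functions $\varphi$ to be nondecreasing.

Our concern is the behaviour of (C) under products and its dependence on the signature. The central example is the simply connected group $J$ with five-dimensional real Lie algebra
\[
\jj=\R D\ltimes\C^2,\qquad \ad D|_{\C^2}=\begin{pmatrix}i&1\\0&i\end{pmatrix}.
\]
Theorem~\ref{th:JN} settles the completeness problem for the products $J\times N$ with $N$ nilpotent of step at most two. Their Lorentzian metrics are always complete, while (C) holds exactly when the coadjoint orbits of $N$ have dimension at most two. Thus $J$, $H_5$ and $J\times H_3$ have (C), where $H_{2k+1}$ is the Heisenberg group, but $J\times H_5$ does not. On the last group, incompleteness first appears in index two (Theorem~\ref{th:blowup}).

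Theorem~\ref{th:growth} and Corollary~\ref{cor:square} show that linear growth is exactly the form of (C) that survives in products:
\[
G\text{ has linear growth}\iff G\times H_5\text{ has (C)}\iff G\times G\text{ has (C)}.
\]
They also describe the Lie algebras of such groups, and Corollary~\ref{cor:questions} answers (a), (b) and (c).

The main step is the construction of the incomplete geodesic on $J\times H_5$. One coordinate of this geodesic reverses direction infinitely often, with increasing amplitudes and summable durations. Between reversals it is close to a polynomial. At each reversal, a rapidly oscillating coefficient allows the leading term of the next polynomial to be prescribed, and a shooting argument makes all these choices with a single initial condition. The picture resembles chattering in optimal control \cite{ZB}, recently found for Finsler geodesics \cite{LZ}, and the unbounded finite-time motions of Mather and McGehee \cite{MM}. We use no results from these works.

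Section~\ref{s:JN} proves the completeness assertions of Theorem~\ref{th:JN}. Section~\ref{s:H5} constructs the incomplete geodesic. Section~\ref{s:growth} contains the algebraic reduction to $\jj$ and the characterization of linear growth. Section~\ref{s:square} gives the example on $J\times J$.

\section{Products of $J$ with a two-step nilpotent group}\label{s:JN}

This section and the next prove the following theorem.

\begin{theorem}\label{th:JN}
Let $N$ be a connected nilpotent Lie group of step at most two, possibly trivial.
\begin{enumerate}
\item Every left-invariant Lorentzian metric on $J\times N$ is complete.
\item The group $J\times N$ has {\rm(C)} if and only if all coadjoint orbits of $N$ have dimension at most two.
\end{enumerate}
\end{theorem}

\subsection{Quotients and subalgebras}

Call a linear map $B$ from a subspace $W\subset\g^*$ to $\g$ \emph{symmetric} if $\eta(B\xi)=\xi(B\eta)$ for $\xi,\eta\in W$.

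\begin{lemma}\label{lem:transfer}
Every injective symmetric map $B:W\to\g$ extends to a symmetric isomorphism $\g^*\to\g$. If $\g$ has {\rm(C)}, then so does every quotient of $\g$, and so does every subalgebra $\h$ that has a linear complement $\m$ with $[\h,\m]\subset\m$.
\end{lemma}

\begin{proof}
Write $\g^*=W_0\oplus W_1\oplus W'$, where $W=W_0\oplus W_1$ and $W_0$ is the radical of the form $\eta(B\xi)$. A symmetric extension has matrix
\[
\begin{pmatrix}0&0&C_0^t\\0&S&C_1^t\\C_0&C_1&M\end{pmatrix},
\]
where $S$ is invertible, $C_0$ is injective, and $M$ is an arbitrary symmetric matrix. For $M=I+C_1S^{-1}C_1^t$, the Schur complement of $S$ is $\left(\begin{smallmatrix}0&C_0^t\\C_0&I\end{smallmatrix}\right)$, which is invertible.

For a quotient $\g/\mathfrak i$, take $W=\mathfrak i^\perp$ and lift its inverse metric to $B:W\to\g$ by a linear section. For the subalgebra, take $W=\m^\perp\cong\h^*$ and let $B$ be the inverse metric of $\h$. In both cases $W$ is invariant under \eqref{eq:euler}, and the restricted equation is the one for the smaller algebra.
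\end{proof}

Thus (C) fails whenever $\dot\xi=(B\xi)\cdot\xi$ has a solution in $W$ that escapes in finite time, for some injective symmetric $B$.

\subsection{The complete cases}

Let $\n$ be the Lie algebra of $N$, and write $\xi=(p,e,y)\in\R\oplus(\C^2)^*\oplus\n^*$, where $p=\xi(D)$. Along a solution of \eqref{eq:euler}, define $x$ by $\dot x=\partial H/\partial p$ and $x(0)=0$. Then $e=e(x):=\exp(xD)\cdot e(0)$. The components of $e(x)$ are linear combinations of
\begin{equation}\label{eq:functions}
\cos x,\quad\sin x,\quad x\cos x,\quad x\sin x,
\end{equation}
and they span all four functions for generic $e(0)$. Moreover,
\[
\dot p=\xi([D,A\xi])=-\partial_xH(p,e(x),y).
\]
The component $y$ stays on a coadjoint orbit of $N$, which is an affine space $y(0)+U$ with a constant symplectic form. Hence \eqref{eq:euler} becomes Hamilton's equations for $H(p,e(x),y)$. If $x$ is bounded on a bounded time interval, then $(p,y)$ satisfies a linear system with bounded coefficients there, and the solution extends.

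\begin{proposition}\label{prop:complete}
A left-invariant metric on $J\times N$ is complete if it is Lorentzian, or if all coadjoint orbits of $N$ have dimension at most two.
\end{proposition}

\begin{proof}
Consider a solution on $[0,T)$ with $T<\infty$. We show that $x$ is bounded; constants may depend on the solution. With $u=y-y(0)\in U$,
\[
H=\tfrac12ap^2+p\bigl(\ell(u)+b(x)\bigr)+q(u)+m(x)(u)+V(x).
\]
Here $a$ is constant, $\ell$ and $m(x)$ are linear forms, $q$ is a quadratic form, $b,m=O(1+|x|)$, and $V=O(1+x^2)$.

If $a\ne0$, conservation of $H$ gives $p=O(1+|x|+|u|)$. The same bound then holds for $\dot x$ and $\dot u$, and Gr\"onwall's inequality applies. If $a=0$ and $\ell=0$, then $\dot x=b(x)$, and it applies again.

Suppose $a=0$ and $\ell\ne0$. Choose linear Darboux coordinates $(w,z,u')$ on $U$ with $w=\ell(u)$ and $z$ conjugate to $w$. Put $\alpha=\partial_z^2H$ and $\rho=1+|x|+|w|+|u'|$. For a constant vector $k$ we have
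\begin{gather*}
\dot x=w+b,\quad \dot w=\alpha z+O(\rho),\quad
\dot z=-p+O(|z|+\rho),\quad \dot u'=zk+O(\rho),\\
p(w+b)=-\tfrac12\alpha z^2+O(|z|\rho+\rho^2),
\end{gather*}
the last relation being conservation of $H$. If $\alpha=0$, the directions $\partial_p$ and $\partial_z$ span a totally isotropic plane, so the metric is not Lorentzian. Then $\dim U=2$ by hypothesis, the variable $u'$ is absent, and $\dot x,\dot w=O(\rho)$. So we may assume $\alpha\ne0$.

Set $r=(1+x^2+|u'-wk/\alpha|^2)^{1/2}$. Then $\rho$ is comparable to $r+|w|$, and $|\dot r|\le C(r+|w|)$. Choose $K$ so that $|w|\ge Kr$ implies $|b|\le|w|/4$. In this region, $\sigma=\alpha z/w$ satisfies
\[
\frac{\dot w}{w}=\sigma+O(1),\qquad
\dot\sigma=\Bigl(\frac{w}{2(w+b)}-1\Bigr)\sigma^2+O(1+|\sigma|).
\]
The coefficient of $\sigma^2$ lies in $[-\frac35,-\frac13]$. Hence there is $\sigma_0>0$ such that
\begin{equation}\label{eq:riccati}
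-\sigma^2\le\dot\sigma\le0,\quad 0\le\dot w/w\le2\sigma
\qquad\text{if }|w|\ge Kr\text{ and }\sigma\ge\sigma_0.
\end{equation}
Under the same conditions, the derivatives of $1/\sigma$ and of $r/|w|$ are bounded above by constants.

There is therefore $\delta>0$ with the following property. If $|w|\ge4Kr$ and $\sigma\ge2\sigma_0$ at a time $t_0$, the conditions in \eqref{eq:riccati} persist on $[t_0,t_0+\delta]\cap[0,T)$. On this interval $\sigma\le\sigma(t_0)$, so $w$ and $r$ are bounded. If such a time $t_0$ exists in $(T-\delta,T)$, we are done. Otherwise $\dot w/w\le C$ whenever $t>T-\delta$ and $|w|\ge4Kr$. Then $M=\max(|w|,4Kr)$ satisfies $\dot M\le CM$ almost everywhere near $T$, and $x$ is again bounded.
\end{proof}

\section{The case of the five-dimensional Heisenberg group}\label{s:H5}

We now show that the restriction on the orbits cannot be removed.

\begin{theorem}\label{th:blowup}
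The group $J\times H_5$ has a left-invariant metric of signature $(8,2)$ with an incomplete null geodesic.
\end{theorem}

Choose linear coordinates $p,e_1,\dots,e_4$ on $\jj^*$ so that, on a generic orbit, $e_1,\dots,e_4$ are the functions \eqref{eq:functions}. Choose linear coordinates $z,w,w_1,w_2,w_3$ on $\h_5^*$ so that $(w,w_3)$ and $(w_2,w_1)$ are canonical pairs on the orbit $z=1$. Put
\[
H=p(w+e_3)+w_1w_3-\tfrac12w_2^2-\bigl(z^2+e_1^2+e_2^2+e_3^2+e_4^2+e_3e_4\bigr).
\]
The form $-H$ has signature $(8,2)$, and the sign does not affect completeness. With
\[
b(x)=x\cos x,\qquad V(x)=-2-x^2(1+\sin x\cos x),
\]
Hamilton's equations say that $w_k$ is the $k$th derivative of $w$ and that
\begin{equation}\label{eq:system}
\dot x=v:=w+b(x),\qquad \dot w_3=-p,\qquad \dot p=-b'(x)p-V'(x).
\end{equation}
Changing the signs of $x$, $p$, $w$ and all $w_k$ replaces $V(x)$ by $V(-x)$. We therefore allow either potential $V=-2-x^2(1\pm\sin x\cos x)$ below.

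We work on the level $H=0$. There the function $Q=\frac12w_2^2-w_1w_3$ satisfies
\begin{equation}\label{eq:Q}
Q=pv+V,\qquad \dot Q=w_1p,\qquad
\dot Q=\frac{w_1}{v}(Q-V)\quad\text{where }v\ne0.
\end{equation}
We shall also use $\dot v=w_1+b'(x)v$.

\subsection{From one turning point to the next}

A \emph{turning point} is a point with $H=0$ and $v=0$. At a turning point with $w_1w_2>0$, define
\[
\tau=2w_1/w_2,\qquad L=w_1\tau^2.
\]
These are the time scale and the signed length scale of the ensuing motion. We call the turning point \emph{admissible} if
\begin{equation}\label{eq:admissible}
\tfrac52\le-L/x\le4,\qquad \tau\le\tau_0,\qquad \tau^3|x|\ge1,
\end{equation}
where $\tau_0$ is a small constant. The symbol $o(1)$ denotes quantities that tend to zero with $\tau_0$, uniformly in the turning point.

For the solution starting at an admissible turning point at $t=0$, put
\[
t=\tau s,\quad x=L\hat x,\quad
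(v,w)=\frac L\tau(\hat v,\hat w),\quad
w_k=\frac{L\hat w_k}{\tau^{k+1}},\quad
p=\frac{L\hat p}{\tau^5},\quad
(Q,V)=\frac{L^2}{\tau^6}(\hat Q,\hat V).
\]
While $\hat x$ is bounded, $\hat v=\hat w+O(\tau)$ and $\hat V=O(\tau^6)$. Writing primes for derivatives in $s$, we obtain
\begin{gather}
\hat x'=\hat v,\quad \hat w'=\hat w_1,\quad \hat w_1'=\hat w_2,\quad
\hat w_2'=\hat w_3=\frac{\frac12\hat w_2^2-\hat Q}{\hat w_1},\label{eq:R1}\\
\hat Q'=\hat w_1\hat p,\qquad -\hat w_3'=\hat p=\frac{\hat Q-\hat V}{\hat v},\label{eq:R2}
\end{gather}
where the denominators are nonzero. Initially $\hat w=O(\tau)$, $\hat w_1=1$, $\hat w_2=2$ and $\hat Q=\hat V$. The initial value of $p$ is unrestricted.

Put $s_1=1/200$. Let $s_*$ be the first time at which $|\hat Q|=1$, or $s_1$ if there is no such time in $[0,s_1]$. Define $\Psi=\hat p(s_*)$. We call the turning point \emph{positive} if $\hat Q(s_*)=1$, and \emph{negative} if $\hat Q(s_*)=-1$.

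\begin{lemma}\label{lem:start}
For small $\tau_0$, we have $\frac12\le\hat w_1\le\frac32$ and $0<\hat v<\frac1{100}$ on $(0,s_*]$. The function $\Psi$ is continuous on the set of admissible turning points. It is greater than $50$ at positive points and less than $-50$ at negative points.
\end{lemma}

\begin{proof}
As long as $|\hat Q|\le1$, $\hat w_1\ge\frac12$ and $|\hat w_2|\le4$, equation \eqref{eq:R1} gives $|\hat w_2'|\le18$. So these bounds persist until $s_*$, and they give the stated bounds on $\hat w_1$ and the upper bound on $\hat v$. In particular, $x$ is bounded and the solution exists until $s_*$. The equation $\dot v=w_1+b'v$ gives $\hat v>0$.

If $|\hat Q(s_*)|=1$, then \eqref{eq:R2} shows that $|\hat p(s_*)|>50$ and that $\hat p$ and $\hat Q'$ have the sign of $\hat Q$ at $s_*$. Thus the crossing is transverse, and $s_*$ and $\Psi$ are continuous.
\end{proof}

For $a\in[\frac32,2]$, put
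\[
P(a)=\frac{8(3+3a+a^2)}{a^3},\qquad
W_a(s)=s+s^2+\frac{s^3}{3}-\frac{P(a)}{24}s^4.
\]
The function $P$ decreases from $\frac{208}9$ to $13$. Since $W_a(s)/s^4$ is decreasing, $a$ is the only positive zero of $W_a$. Direct calculation gives
\begin{gather*}
W_a'(a)=-\frac{(a+3)^2}{3},\qquad W_a''(a)=-\frac{2(a+2)(a+3)}a,\\
\Delta(a):=\int_0^aW_a\,ds=\frac{a^2(a^2+8a+18)}{60}.
\end{gather*}

\begin{lemma}\label{lem:flight}
Suppose that an admissible turning point has $\Psi=P(a)$ with $a\in[\frac32,2]$, and that $\tau_0$ is small. Then the solution has a next turning point, which is reached at $s=a+o(1)$ and depends continuously on the initial one. Until that time, $\hat Q=O(1)$ and $(\hat w,\hat w_1,\hat w_2)=(W_a,W_a',W_a'')+o(1)$. The data $x_+,\tau_+,L_+$ of the new turning point satisfy
\begin{equation}\label{eq:next}
\frac{x_+-x}{L}=\Delta(a)+o(1),\qquad
\frac35\le\frac{\tau_+}{\tau}\le\frac9{10},\qquad
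\frac{11}{5}\le\frac{-L_+}{x_+-x}\le\frac{13}{5}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider a sequence of such points with $\tau\to0$ along which $a$ and $\hat x(0)$ converge. We keep the letter $a$ for the limit and write $P=P(a)$. By Lemma~\ref{lem:start}, $s_*=s_1$ and $|\hat Q|\le1$ on $[0,s_1]$. By \eqref{eq:R1}, a subsequence of $\hat w$ converges in $C^2[0,s_1]$ to a function $W$ with $W(0)=0$, $W'(0)=1$, $W''(0)=2$ and $W'\ge\frac12$.

On every $[\varepsilon,s_1]$, the equation $\hat Q'=(\hat w_1/\hat v)(\hat Q-\hat V)$ and the condition $\hat p(s_1)\to P$ give $\hat Q\to PW$ and $\hat p\to P$. Hence
\[
W''''=-P,\qquad W'''=\frac{\frac12(W'')^2-PW}{W'}\qquad\text{on }(0,s_1].
\]
The second identity gives $W'''(0+)=2$, so $W=W_a$. Where $\hat w$ is bounded away from zero, the system for $(\hat x,\hat w,\hat w_1,\hat w_2,\hat w_3)$ is an $O(\tau)$ perturbation of the smooth system obtained by setting $\hat v=\hat w$ and $\hat V=0$. The convergence therefore extends to $[0,a-\varepsilon]$ for every $\varepsilon>0$.

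After the time $a-\varepsilon$, and as long as $\hat v>0>\hat w_1$, equation \eqref{eq:R2} moves $\hat Q$ towards $\hat V$. Thus
\[
|\hat Q|\le\max\bigl(|\hat Q(a-\varepsilon)|,\sup|\hat V|\bigr).
\]
By \eqref{eq:R1}, the variables $\hat w_1,\hat w_2$ then stay within $O(\varepsilon)$ of $W_a'(a),W_a''(a)$ for times $O(\varepsilon)$. Since $W_a'(a)<0$ and $\hat w(a-\varepsilon)=O(\varepsilon)$, the function $\hat v$ vanishes within a time $O(\varepsilon)$. This zero is simple, because $\dot v=w_1$ there, and so it varies continuously. Letting $\varepsilon\to0$ proves the convergence assertions.

Finally, $\tau_+/\tau$ tends to
\[
\frac{2W_a'(a)}{W_a''(a)}=\frac{a(a+3)}{3(a+2)}\in\Bigl[\frac9{14},\frac56\Bigr],
\]
and $-L_+/(x_+-x)$ tends to
\[
\frac{20(a+3)^4}{9(a+2)^2(a^2+8a+18)}
=\frac{20}9\Bigl(1+\frac{4a+9}{(a+2)^2(a^2+8a+18)}\Bigr)
\in\Bigl[\frac{20}9,\frac52\Bigr].\qedhere
\]
\end{proof}

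\subsection{The shooting argument}

A continuous path of admissible turning points is called \emph{separating} if one endpoint is positive, the other is negative, and its $x$-coordinates lie in an interval of length $\pi$.

\begin{proposition}\label{prop:shooting}
For small $\tau_0$, every separating path has a subpath on which Lemma~\ref{lem:flight} applies and whose next turning points form a separating path. On this subpath $x_+=-5x+O(1)$.
\end{proposition}

\begin{proof}
By the sign symmetry, we may assume that $x<0<L$ along the path. Let $x_0$ be one of its $x$-coordinates, and choose $R\in2\pi\mathbb Z$ with $|R+5x_0|\le\pi$.

\emph{Step 1: choice of the subpath.}
By Lemma~\ref{lem:start}, there is a subpath on which $\Psi=P(a)$ with $a\in[\frac32,2]$, and whose endpoints have $a=\frac32$ and $a=2$. We have $\Delta(\frac32)<1.21$ and $\Delta(2)=\frac{38}{15}$. Thus \eqref{eq:admissible} and \eqref{eq:next} give $x_+<4|x_0|$ at the first endpoint and $x_+\ge(\frac{16}3-o(1))|x_0|$ at the second. Pass to a subpath on which $x_+\ge R$, with $x_+=R$ at one end and $x_+>R+\pi$ at the other.

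Between the two turning points $x$ is strictly increasing. Let $t_*$ be the time at which $x=R$. The speed $v(t_*)$ is continuous along the subpath and vanishes at its first end.

Suppose $v(t_*)\le\frac32R$. Then $\hat v=O(\tau)$ at $t_*$, so $t_*/\tau=a+o(1)$ by Lemma~\ref{lem:flight}, and $w$ decreases from $t_*$ to the next turning point. Since $w(t_*)=v(t_*)-R\le R/2$, the speed at $x=R+\pi$ would be negative. Hence $x_+<R+\pi$.

It follows that $v(t_*)>\frac32R$ at the second end. Choose a further subpath on which $\frac12R\le v(t_*)\le\frac32R$, with the two extreme values taken at its endpoints. On it $R<x_+<R+\pi$, so $x_+-x=(\frac65+o(1))x_+$. By \eqref{eq:next} and the inequality $5(\frac35)^3>1$, the new turning points are admissible.

It remains to determine their signs at the endpoints, where $w(t_*)=cR$ with $c=\pm\frac12$.

\emph{Step 2: the sign of $p$ after passing $R$.}
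Put $\gamma=|w_1(t_*)|$, which is comparable to $R/\tau^2$. By \eqref{eq:admissible},
\begin{equation}\label{eq:scales}
R^2/\gamma\ge C^{-1}R^{1/3},\qquad L^2/\tau^6\le CR^4.
\end{equation}
We fix a small $\varepsilon>0$ and then take $\tau_0$ small in terms of $\varepsilon$. The constants $C$ are independent of both.

Define $\theta_c\in\{\frac\pi3,\frac{2\pi}3\}$ by $\cos\theta_c=-c$, so that $\sin\theta_c=\frac{\sqrt3}2$. On bounded intervals of $u$, the function $\theta(u)=x(t_*+u/R)-R$ satisfies
\[
\frac{d\theta}{du}=c+\cos\theta+o(1),\qquad\theta(0)=0.
\]
The limiting solution increases from $-\theta_c$ to $\theta_c$. Choose $u_\varepsilon$ so that it is within $\varepsilon/2$ of $\pm\theta_c$ at $\pm u_\varepsilon$, and set
\[
t_1=t_*-\varepsilon R/\gamma,\quad t_2=t_*-u_\varepsilon/R,\quad
t_3=t_*+u_\varepsilon/R,\quad t_4=t_3+\varepsilon R/\gamma.
\]
The interval $[t_1,t_3]$ precedes the new turning point, and $w_1=-(1+o(1))\gamma$ on it.

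On $[t_1,t_2]$ we have $w=(c+O(\varepsilon))R$ and $v>0$. For such values of $w$, the speed at $x=R-\theta_c-C\varepsilon$ would be negative. Therefore $x=R-\theta_c+O(\varepsilon)$ throughout this interval, and
\[
V=\bigl(V_0(-\theta_c)+O(\varepsilon)\bigr)R^2,
\qquad\text{where } V_0(\theta)=-1\mp\sin\theta\cos\theta.
\]
The Cauchy--Schwarz inequality and \eqref{eq:scales} give
\[
\int_{t_1}^{t_2}\frac{|w_1|}{v}\,dt
\ge\frac\gamma2\,\frac{(t_2-t_1)^2}{x(t_2)-x(t_1)}
\ge\frac{\varepsilon^2R^{1/3}}{C}.
\]
Since $|Q(t_1)|\le CR^4$, the last equation in \eqref{eq:Q} yields
\[
Q(t_2)=\bigl(V_0(-\theta_c)+O(\varepsilon)\bigr)R^2.
\]

On $[t_2,t_3]$, the ratio $v/R$ has a positive lower bound depending only on $\varepsilon$. The integral of $|w_1|/v$ over this interval is thus $o(1)$, and $Q$ changes by $o(R^2)$. At $t_3$, however, $x=R+\theta_c+O(\varepsilon)$. Hence
\[
pv=Q-V=\bigl(V_0(-\theta_c)-V_0(\theta_c)+O(\varepsilon)\bigr)R^2
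=\bigl(\mp\sqrt3\,c+O(\varepsilon)\bigr)R^2
\]
at $t_3$, while $0<v(t_3)\le C\varepsilon R$. Consequently $|p(t_3)|\ge R/(C\varepsilon)$, and $p(t_3)$ has opposite signs for $c=\frac12$ and $c=-\frac12$.

\emph{Step 3: amplification.}
Put $\Lambda=L_+^2/\tau_+^6$. Then $R^2=o(\Lambda)$ and $\Lambda\le CR^4$. From $t_3$ to the new turning point, $Q$ moves towards $V$, so $Q=O(R^2)$ there.

Follow the solution from $t_3$ until $t_4$ or until $|Q|=\Lambda$, whichever comes first. Since $t_4-t_3=O(\tau^2)=o(\tau_+)$, Lemma~\ref{lem:flight} applies before the new turning point and Lemma~\ref{lem:start} after it. They give $-C\gamma\le w_1\le-\gamma/C$, and hence $w=(c+O(\varepsilon))R$. The speed is then positive at $x=R+\theta_c-C\varepsilon$ and negative at $x=R+\theta_c+C\varepsilon$, so $x$ stays between these values. There $-b'(x)\ge R/2$ and $|V'(x)|\le CR^2$. For small $\varepsilon$, equation \eqref{eq:system} and Step~2 imply
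\[
\frac{d|p|}{dt}\ge\frac R4|p|.
\]
Thus $p$ keeps its sign, and $Q$ is monotone by \eqref{eq:Q}. If the time $t_4$ were reached, then
\[
|Q(t_4)-Q(t_3)|\ge\frac\gamma C\Bigl(e^{\varepsilon R^2/(4\gamma)}-1\Bigr),
\]
which exceeds $2\Lambda$ by \eqref{eq:scales}. So $|Q|$ reaches $\Lambda$ first, necessarily after the new turning point, and $Q$ then has the sign of $-p(t_3)$. The new turning point is therefore positive for one value of $c$ and negative for the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:blowup}]
Fix $x<0$ with $\tau=|x|^{-1/3}\le\tau_0$, and put $L=-3x$. These values determine $w_1$ and $w_2$, and the conditions $v=0$ and $H=0$ determine $w$ and $w_3$. We obtain a line of admissible turning points parametrized by $p$.

Up to the time $s_*$, the coefficients of the linear equation for $p$ are bounded independently of $p(0)$, and $w_1$ has a positive lower bound. Since $\dot Q=w_1p$, the turning point is positive for large positive $p(0)$ and negative for large negative $p(0)$. A compact segment of the line is thus a separating path.

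Repeated application of Proposition~\ref{prop:shooting} gives nested compact subsegments. A common point defines a solution with successive admissible turning points satisfying
\[
x_{n+1}=-5x_n+O(1),\qquad \tau_{n+1}\le\tfrac9{10}\tau_n.
\]
The time between the $n$th turning point and the next is at most $3\tau_n$. Hence $e_3^2+e_4^2=x^2$ is unbounded on a finite time interval. The corresponding geodesic is incomplete, and it is null because $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:JN}]
Proposition~\ref{prop:complete} proves (1) and one direction of (2). Suppose that the orbit of $y\in\n^*$ has dimension $2k\ge4$. The quotient of $\n$ by $\ker y\cap[\n,\n]$ is the sum of $\h_{2k+1}$ and an abelian algebra. It contains $\h_5$ together with a linear complement that commutes with $\h_5$. By Lemma~\ref{lem:transfer} and Theorem~\ref{th:blowup}, $\jj\oplus\n$ does not have (C).
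\end{proof}

\section{Linear growth: reduction to the algebra $\jj$}\label{s:growth}

Call a Lie algebra \emph{standard} if it has the form $(\s\oplus\cc)\ltimes E$, where $\s$ is compact semisimple, $\cc$ is nilpotent of step at most two, and $E$ is a Euclidean space, regarded as an abelian ideal, on which $\s\oplus\cc$ acts by skew-symmetric operators. Any of the three pieces may be zero.

\begin{theorem}\label{th:growth}
For a connected Lie group $G$, the following are equivalent.
\begin{enumerate}
\item The Lie algebra $\g$ is standard.
\item The group $G$ has linear growth.
\item The group $G\times H_5$ has {\rm(C)}.
\end{enumerate}
\end{theorem}

In this section $\rr$ and $\n$ denote the radical and the nilradical of $\g$, and $\s$ is a Levi subalgebra. Recall that $[\g,\rr]\subset\n$.

\subsection{The spectrum of the adjoint representation}

\begin{proposition}\label{prop:spectrum}
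If $\g$ has {\rm(C)}, then $\s$ is compact, and $\g$ acts on every composition factor of the adjoint module by operators that are skew-symmetric for some Euclidean structure. In particular, every $\ad X$ has purely imaginary spectrum.
\end{proposition}

\begin{proof}
Suppose $X\cdot\xi=\lambda\xi$ with $\xi\ne0$ and $0\ne\lambda\in\R$. The map $B\xi=X$ on $\R\xi$ gives the equation $\dot f=\lambda f^2$ for the curve $f\xi$, contrary to (C). This is the idempotent obstruction of \cite{BM}. Hence there are no nonzero real eigenvalues, and $\s$ is compact.

On a composition factor, $\n$ acts trivially, and $\rr$ acts by real or complex scalars commuting with $\s$. For a suitable Euclidean structure, every $X$ therefore acts as $\lambda(X)I$ plus a skew-symmetric operator, where $\lambda$ is a character.

Suppose that some $\lambda$ is nonzero, and take the highest such factor $F$ in a composition series. After passing to a quotient, $F$ is a minimal abelian ideal and all eigenvalues on $\g/F$ are imaginary. Choose $X\in\rr$ with $\lambda(X)=1$. The generalized eigenspaces of $\ad X$ with imaginary eigenvalues form a subalgebra $\g_0$ complementary to $F$. Dividing by the kernel of its action on $F$, we may assume that $X$ is central in $\g_0$.

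Let $p=\xi(X)$, let $\rho$ be the norm of $\xi|_F$, and let $\rho_0$ be a Euclidean norm of $\xi|_{\g_0\cap\ker\lambda}$. For $2H=\rho^2+\rho_0^2-p^2$, equation \eqref{eq:euler} gives $\dot p=\rho^2$ and $\dot\rho=p\rho$. The solution $p=\rho=1/(1-t)$ contradicts (C).
\end{proof}

\subsection{The action of the nilradical}

\begin{proposition}\label{prop:nil}
If $\g$ has {\rm(C)}, then $[\n,[\n,\g]]=0$.
\end{proposition}

\begin{proof}
Suppose otherwise. Divide by an ideal of $\g$ that is maximal among those properly contained in $[\n,[\n,\g]]$, and keep the letters $\g,\n$ for the images. Put $\m=[\n,\g]$ and $Z=[\n,\m]$. Then $Z$ is a minimal ideal and $[\n,Z]=0$. Hence
\begin{equation}\label{eq:filtration}
\n\cdot\g^*\subset Z^\perp,\qquad \n\cdot Z^\perp\subset\m^\perp,\qquad \n\cdot\m^\perp=0.
\end{equation}
By Proposition~\ref{prop:spectrum}, $\g$ acts skew-symmetrically on $Z$. For $\xi_0\notin Z^\perp$, a suitable multiple $z_0$ of the vector dual to $\xi_0|_Z$ therefore satisfies
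\[
\xi_0(z_0)=1,\qquad z_0\cdot\xi_0=0,\qquad z_0\cdot Z^\perp=0.
\]
Write $\omega(X,Y)=\xi_0([X,Y])=-(X\cdot\xi_0)(Y)$. In each of three cases we construct an injective symmetric map $B$ with an escaping solution.

Suppose first that $(\ad Y)^2\ne0$ for some $Y\in\n$. Choose $\xi_0$ such that $\eta=Y\cdot\xi_1\ne0$, where $\xi_1=Y\cdot\xi_0$. By \eqref{eq:filtration},
\[
\xi_0\notin Z^\perp,\qquad \xi_1\in Z^\perp\setminus\m^\perp,\qquad \eta\in\m^\perp.
\]
Subtracting a multiple of $z_0$ from $Y$, we arrange that $\xi_0(Y)=0$. Also $\xi_1(Y)=\eta(Y)=0$.

\emph{Case 1: $\eta=Y'\cdot\xi_0$ for some $Y'\in\n$.}
We may assume $\xi_0(Y')=0$. Put $Y''=[Y',Y]$ and $\eta'=Y''\cdot\xi_0$. Then \eqref{eq:filtration} gives $Y'\cdot\xi_1=\eta'\in\m^\perp$ and $Y''\cdot\xi_1=0$. Moreover,
\begin{gather*}
\xi_0(Y'')=\omega(Y',Y)=-\eta(Y)=0,\qquad \omega(Y',Y'')=-\eta(Y'')=0,\\
\omega(Y,Y'')=-\eta(Y')=\omega(Y',Y')=0.
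\end{gather*}
Define $B\xi_0=z_0$, $B\xi_1=Y'$, $B\eta=Y$ and, if $\eta'\notin\R\eta$, also $B\eta'=Y''$. The only nonzero pairing between these covectors and their images is $\xi_0(z_0)$, so $B$ is symmetric. The images are independent, as one sees by applying them to $\xi_0$.

The affine space of covectors $\xi_0+s\xi_1+f\eta+g\eta'$ is invariant, where the last term is omitted if $\eta'\in\R\eta$. On it,
\[
\dot s=f,\qquad \dot f=s+sf+\kappa s^2.
\]
Here $\kappa$ is defined by $\eta'=\kappa\eta$ if $\eta'\in\R\eta$, and $\kappa=0$ otherwise. The region $s>8|\kappa|$, $f\ge s^2/4$ is forward invariant, and $\dot s\ge s^2/4$ in it. So a solution escapes in finite time.

\emph{Case 2: $\eta\notin\n\cdot\xi_0$.}
There is $X\in\g$ annihilated by $\n\cdot\xi_0$ with $\eta(X)\ne0$. Then $\zeta=X\cdot\xi_0$ lies in $\n^\perp$. Since $X$ acts semisimply on $\n^\perp=(\g/\n)^*$, we can add an element of $\n^\perp$ to $\xi_0$ so that $X\cdot\zeta=0$. This changes neither $\xi_1$ nor $\eta$. As $\zeta(X)=0$, either $\zeta=0$ or $\zeta$ is independent of $\xi_0,\xi_1,\eta$. Put
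\[
\xi(s)=\xi_0+s\xi_1+\tfrac12s^2\eta,\qquad X(s)=e^{s\ad Y}X.
\]
Both are polynomials of degree two. Define $B\xi(s)=X(s)+s^2Y$, and $B\zeta=Y$ if $\zeta\ne0$. Since $\xi_1(X)=0$,
\[
\xi(s')\bigl(B\xi(s)\bigr)=\xi_0(X)+\tfrac12(s-s')^2\eta(X),
\]
and all pairings involving $\zeta$ vanish. The displayed form is symmetric and nondegenerate on $\Span(\xi_0,\xi_1,\eta)$. Hence $B$ is symmetric and injective.

We have $X(s)\cdot\xi(s)=\zeta$ and $X(s)\cdot\zeta=0$. On covectors $\xi(s)+g\zeta$ the equation is therefore $\dot s=s^2+g$, $\dot g=1$, or $\dot s=s^2$ if $\zeta=0$. Again a solution escapes.

\emph{Case 3: $(\ad Y)^2=0$ for every $Y\in\n$.}
Polarization gives $\ad[U,V]=2\ad U\ad V$ for $U,V\in\n$. Choose $U,V$ so that $Y=[U,V]$ has $\ad Y\ne0$. Then $[Y,\g]\subset Z$, and $[Y,\g]\not\subset\R Y$ because there are no nonzero real eigenvalues. Choose $\xi_0$ with $\xi_0(Y)=0$ and $\eta=Y\cdot\xi_0\ne0$. Adjusting $U,V$ by multiples of $z_0$, we may assume $\xi_0(U)=\xi_0(V)=0$.

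For $\alpha=U\cdot\xi_0$ and $\beta=V\cdot\xi_0$, we have
\[
U\cdot\beta=-V\cdot\alpha=\tfrac12\eta,\qquad
U\cdot\alpha=V\cdot\beta=Y\cdot\alpha=Y\cdot\beta=0,\qquad \n\cdot\eta=0.
\]
Thus $\xi_0,\alpha,\beta,\eta$ are independent. Since $[U,Y]=[V,Y]=0$, the form $\omega$ vanishes on $\Span(U,V,Y)$. As in Case~1, the map
\[
B\xi_0=z_0,\qquad B\alpha=Y,\qquad B\beta=U,\qquad B\eta=V
\]
is symmetric and injective. The curve $\xi_0-a\alpha-\dot a\beta-\ddot a\eta$ is a solution when
\[
\dddot a=a+\tfrac12(a\ddot a-\dot a^2).
\]
For $a>0$, put $\sigma=1/a$, $P=\dot a/a^2$, $S=\ddot a/a^3$ and $d\theta=a\,dt$. Then
\[
\frac{d\sigma}{d\theta}=-P\sigma,\qquad
\frac{dP}{d\theta}=S-2P^2,\qquad
\frac{dS}{d\theta}=\sigma^3+\tfrac12(S-P^2)-3PS.
\]
At the equilibrium $(0,\frac1{12},\frac1{72})$, the eigenvalue in the $\sigma$-direction is $-\frac1{12}$, and the remaining block has trace $-\frac1{12}$ and determinant $\frac1{24}$. The equilibrium is thus a sink. On a nearby solution with $\sigma>0$, the function $\sigma$ decays exponentially in $\theta$. Hence $a\to\infty$ in the finite time $\int\sigma\,d\theta$.
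\end{proof}

\subsection{The remaining Jordan blocks}

\begin{proposition}\label{prop:structure}
If $\g$ has {\rm(C)}, then $\g$ is standard or has a quotient isomorphic to $\jj$.
\end{proposition}

\begin{proof}
Let $\rr^\s$ be the centralizer of $\s$ in $\rr$, and let $\cc$ be a Cartan subalgebra of $\rr^\s$. Let $E$ be the sum of $[\s,\rr]$ and the Fitting one-component of $\rr^\s$ with respect to $\cc$. Then $\g=\s\oplus\cc\oplus E$ as a vector space, $E\subset\n$, and the $(\s\oplus\cc)$-module $E$ has no trivial composition factors. In particular, $E\subset[\g,\n]$.

By Proposition~\ref{prop:nil}, $[\n,E]=0$. So $E$ is an abelian ideal on which $[\cc,\cc]$ acts trivially. The same proposition, applied to the quotient $\g/(\s+E)\cong\cc$, shows that $\cc$ has step at most two. If $\cc$ acts semisimply on $E$, then Proposition~\ref{prop:spectrum} shows that $\g$ is standard.

Otherwise, pass to a quotient in which $E$ is a single primary component for $\cc$, with weights $\pm i\chi$, on which the action is not semisimple. The ideal $\ker\chi+E$ is nilpotent, so $\ker\chi$ acts trivially on $E$ by the preceding argument. Hence $\chi\ne0$.

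Divide by $\ker\chi$, and choose $D\in\cc$ with $\chi(D)=1$. The semisimple part of $D$ is a complex structure on $E$, and its nilpotent part is nonzero. Both commute with $\s$. Passing to a further quotient, we obtain
\[
\g=(\s\oplus\R D)\ltimes(F\otimes_\C\C^2),
\]
where $F$ is an irreducible unitary $\s$-module and $D$ acts on $\C^2$ as in $\jj$. If $F$ is trivial, the quotient by $\s$ is $\jj$.

If $F$ is nontrivial, choose $\Theta\in\s$ and $0\ne f\in F$ with $\Theta f=if$. Put
\[
\h=\R\Theta+\R D+f\otimes\C^2,\qquad
\m=\{S\in\s:\langle Sf,f\rangle=0\}+F'\otimes\C^2,
\]
where $F'$ is the Hermitian complement of $f$. Then $\h$ is a subalgebra, $\g=\h\oplus\m$, and $[\h,\m]\subset\m$. So $\h$ has (C) by Lemma~\ref{lem:transfer}. Its nilradical contains $D-\Theta$ and $f\otimes\C^2$, but $[D-\Theta,[f\otimes\C^2,\Theta]]\ne0$. This contradicts Proposition~\ref{prop:nil}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:growth}]
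Suppose $\g$ is standard. A nilpotent algebra of skew-symmetric operators is abelian, so $[\cc,\cc]$ is central in $\g$. Along a unit-speed path in $G$, coadjoint transport satisfies $\dot\xi=-Y(t)\cdot\xi$ with $Y(t)$ bounded. The norms of $\xi|_E$ and $\xi|_{[\cc,\cc]}$ are constant. The derivatives of the invariant norm of $\xi|_\s$ and of a norm of $\xi|_\cc$ are bounded by a multiple of their sum. Hence $|\xi(t)|\le C(1+t)|\xi(0)|$, which proves (2).

If $G$ has linear growth, then so does $G\times H_5$, and (3) follows from \cite{EFSZ}.

Finally, assume (3). Then $\g$ has (C) by Lemma~\ref{lem:transfer}. If $\g$ were not standard, Proposition~\ref{prop:structure} would make $\jj\oplus\h_5$ a quotient of $\g\oplus\h_5$. This is impossible by Lemma~\ref{lem:transfer} and Theorem~\ref{th:blowup}.
\end{proof}

\begin{corollary}\label{cor:questions}
The questions of \cite{EFSZ} have the following answers.
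\begin{enumerate}
\item[(a)] Their list contains every connected Lie group of linear growth, up to local isomorphism.
\item[(b)] A connected Lie group satisfying a primary bound has linear growth.
\item[(c)] The group $J$ has {\rm(C)} and satisfies no primary bound.
\end{enumerate}
\end{corollary}

\begin{proof}
A standard algebra embeds in $\bigl((\s\oplus\cc/[\cc,\cc])\ltimes E\bigr)\oplus\cc$, which proves (a).

If $G$ satisfies a primary bound $\varphi$, then $G\times H_5$ satisfies the primary bound $C(\varphi(r)+r)$. To see that this function is primary, first recall that $\varphi$ is nondecreasing. By Cauchy condensation, $\sum_k2^k/\varphi(2^k)$ diverges. Hence so does $\sum_k2^k/(\varphi(2^k)+2^k)$, as required.

On a group with a primary bound $\psi$, conservation of momentum gives $|\xi(t)|\le C\psi(d)$ along a geodesic through $1$, where $d$ is the distance from $1$. Thus $\dot d\le C\psi(d)$ almost everywhere, so $d$ and $\xi$ are bounded on bounded intervals. Hence $G\times H_5$ has (C), and (b) follows from Theorem~\ref{th:growth}.

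The group $J$ has (C) by Theorem~\ref{th:JN}. It does not have linear growth, by Theorems~\ref{th:blowup} and~\ref{th:growth}. So (c) follows from (b).
\end{proof}

\section{Example: the square of $J$}\label{s:square}

We close with an explicit incomplete metric on $J\times J$. For $k=1,2$, choose linear coordinates $p_k\in\R$ and $f_k,g_k\in\C$ on the $k$th copy of $\jj^*$, so that $f_k=e^{ix_k}$ and $g_k=x_ke^{ix_k}$ on a generic orbit. The quadratic form
\[
H=\tfrac12(p_1^2-p_2^2)+\operatorname{Im}(f_1\bar f_2)+\operatorname{Im}(g_1\bar g_2)
\]
has signature $(5,5)$. On the product of the two orbits it equals
\[
\tfrac12(p_1^2-p_2^2)+(1+x_1x_2)\sin(x_1-x_2).
\]
The set $x_1=x_2$, $p_1=-p_2$ is invariant under Hamilton's equations. On it $\ddot x_1=-(1+x_1^2)$, whose solutions escape in finite time. Thus $J\times J$ does not have (C).

\begin{corollary}\label{cor:square}
A connected Lie group $G$ has linear growth if and only if $G\times G$ has {\rm(C)}.
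\end{corollary}

\begin{proof}
One direction is proved in \cite{EFSZ}. If $\g\oplus\g$ has (C), then so does $\g$. By the example and Lemma~\ref{lem:transfer}, $\g$ has no quotient isomorphic to $\jj$. Hence $\g$ is standard by Proposition~\ref{prop:structure}, and Theorem~\ref{th:growth} applies.
\end{proof}

\begin{remark}
We do not classify all individual groups with (C). By Proposition~\ref{prop:structure}, only algebras with a quotient $\jj$ remain to be decided. Theorem~\ref{th:JN} decides the family $\jj\oplus\n$, and shows that the answer for such algebras can depend on the signature and on a direct factor that itself has linear growth.
\end{remark}

\end{document}
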